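\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\title[Flatness of Automatic Sequences]{Maximum Asymptotic Merit Factor and \\ Flatness of Automatic Sequences}
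\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Binary sequences produced by the Rudin-Shapiro recursion have asymptotic merit factor at most $3$, whatever the seed.
In contrast, general binary sequences are now known to have unbounded merit factor, and their polynomials can be ultraflat.
We show that the barrier at $3$ is shared by every irreducible finite-state recursion, in any base and with any number of states.
Binary sequences of length $N$ from such a recursion have merit factor at most $3+o(1)$, and their polynomials have maximum modulus at least $(\sqrt{2}-o(1))\sqrt{N}$ on the unit circle.
The Rudin-Shapiro polynomials attain both bounds.
Without irreducibility, we show that the blocks of every binary automatic sequence have bounded merit factor and maximum modulus at least $(\sqrt{3/2}-o(1))\sqrt{N}$.
Thus the flatness conjecture of Erd\H{o}s, though false in general, holds for automatic sequences with an absolute constant.
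The proofs identify the limiting values of the polynomials with matrix coefficients of a compact Lie group, and use the product formula to restrict the representations that occur.
\end{abstract}
\maketitle

\section{Introduction}

We ask how small the autocorrelation of a binary sequence can be when the sequence comes from a recursion with finite memory.
A sequence $(a_0,\ldots,a_{N-1})$ is identified with the polynomial $f(z)=\sum a_j z^j$, and $\len f=N$ is its {\it length}.
It is {\it binary} if every $a_j$ is $\pm 1$.
We write $\norm{f}_p$ for the $L^p$ norm with respect to the uniform probability measure on the unit circle.
The {\it autocorrelation demerit factor}
\[
\ADF(f)=\frac{\norm{f}_4^4}{\norm{f}_2^4}-1
\]
is the normalized sum of the squared aperiodic autocorrelations at nonzero shifts, and its reciprocal is Golay's {\it merit factor}.

The Rudin-Shapiro polynomials satisfy $\norm{f}_\infty \leq \sqrt{2 \len f}$, and Littlewood found that their demerit factor tends to $1/3$.
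Attempts to do better by varying the construction have met the same number.
H\o holdt, Jensen, and Justesen \cite{HJJ} allowed arbitrary signs $\sigma_n$ in the recursion
\begin{equation}\label{Alice}
f_{n+1}(z)=f_n(z)+\sigma_n z^{\len f_n} f_n^\dag(-z),
\end{equation}
where $\dag$ reverses a sequence.
Borwein and Mossinghoff \cite{BM} allowed an arbitrary seed $f_0$, and Katz, Lee, and Trunov \cite{KLT} determined the best seeds.
\begin{theorem}[Borwein-Mossinghoff, 2000; Katz-Lee-Trunov, 2017]\label{Basil}
For a binary seed $f_0$, recursion \eqref{Alice} gives $\lim_{n\to\infty} \ADF(f_n)\geq 1/3$.
Equality holds exactly when $f_0$ has length $1$ or interleaves a Golay complementary pair.
\end{theorem}
Other methods do pass $3$.
Character sequences reach merit factor $6.342\ldots$ \cite{JKS}, and recently the conjectures that the merit factor is bounded and (due to Erd\H{o}s) that $\norm{f}_\infty/\sqrt{\len f}$ stays away from $1$ were both disproved \cite{OA1,OA2}.
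\begin{theorem}[OpenAI, 2026]\label{Clara}
For each $\varepsilon>0$ and all large $N$, some binary $f$ of length $N$ has $(1-\varepsilon)\sqrt{N} \leq |f(z)| \leq (1+\varepsilon)\sqrt{N}$ on the whole unit circle.
\end{theorem}
These sequences are chosen afresh at each length.
One may hope that a recursion with more states, or in a larger base, would generate equally good ones.
We show that it cannot.

\begin{definition}\label{Dora}
A {\it finite-state recursion} in base $q \geq 2$ consists of rational $r\times r$ matrices $D_0,\ldots,D_{q-1}$ that generate a finite multiplicative semigroup, and a {\it seed} $F_0$, which is a column of $r$ rational sequences of a common length $\ell$.
We set
\[
M(z)=\sum_{j=0}^{q-1} D_j z^j, \qquad F_{n+1}(z)=M(z^{\ell q^n}) F_n(z),
\]
so that the entries of $F_n$ are sequences of length $\ell q^n$.
A {\it block} is a run of consecutive terms in an entry of some $F_n$.
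The recursion is {\it irreducible} if, for each $k \geq 1$, the products of exactly $k$ of the matrices $D_j$ have no common invariant subspace in $\Q^r$ other than $0$ and $\Q^r$.
\end{definition}
For example, if $\sigma_n=\sigma$ is constant in \eqref{Alice}, then for $n \geq 1$ the pair $(f_n(z),f_n^\dag(-z))$ obeys the recursion with $M(z)=\left(\begin{smallmatrix} 1 & \sigma z\\ -\sigma & z\end{smallmatrix}\right)$.
More generally, $M(z)$ may be any Hadamard matrix times $\operatorname{diag}(1,z,\ldots,z^{q-1})$.
These recursions are irreducible, because the products of any fixed length $k \geq 2$ span all matrices.
Definition \ref{Dora} assumes no complementarity, however.
In particular, the $D_j$ may be the transition matrices of any finite automaton, so every run of consecutive terms of a binary automatic sequence \cite{AS} is a block of one fixed recursion.

Our first main result extends the inequality of Theorem \ref{Basil} to all irreducible recursions.
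\begin{theorem}\label{Edith}
Let $f$ run through binary blocks of an irreducible finite-state recursion, with $\len f\to\infty$.  Then
\[
\liminf \ADF(f) \geq \frac{1}{3} \qquad\text{and}\qquad \liminf \frac{\norm{f}_\infty}{\sqrt{\len f}} \geq \sqrt{2}.
\]
\end{theorem}
The Rudin-Shapiro polynomials show that both constants are best possible.
Our second main result has no hypothesis on the recursion.
\begin{theorem}\label{Felix}
Let $f$ run through binary blocks of any finite-state recursion, for instance blocks of a binary automatic sequence, with $\len f\to\infty$.  Then
\[
\liminf \ADF(f) > 0 \qquad\text{and}\qquad \liminf \frac{\norm{f}_\infty}{\sqrt{\len f}} \geq \sqrt{3/2}.
\]
\end{theorem}
Here our lower bound for the demerit factor depends on the recursion.
We do not know whether the sharp constants of Theorem \ref{Edith} persist.

Both theorems follow from a description of the values of $f$.
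For a compact connected semisimple Lie group $K$ and a finite set $\Lambda$ of highest weights, let $\cF(K,\Lambda)$ be the span of the matrix coefficients of the irreducible representations $V(\mu)$ with $\mu\in\Lambda$.
The Laplacian of a bi-invariant metric acts on the coefficients of $V(\mu)$ by $c(\mu)=(\mu,\mu+2\rho)$, where $\rho$ is the sum of the fundamental weights.
We write $\mu^*$ for the highest weight of the dual of $V(\mu)$, and extend $*$ linearly.
\begin{theorem}\label{Grace}
Let $f$ run through binary blocks of a finite-state recursion, with $\len f\to\infty$ and $\ADF(f)$ bounded.
Then there are $K$, $\Lambda$, and a probability measure $\mathfrak{m}$ on $\cF(K,\Lambda)$ such that, along a subsequence, $|f|/\sqrt{\len f}$ converges in distribution to $|F(g)|$, where $F$ has law $\mathfrak{m}$ and $g$ is an independent Haar random element of $K$.
\end{theorem}
\begin{theorem}\label{Henry}
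In Theorem \ref{Grace} one may choose $K$ and $\Lambda$ as follows.
\begin{enumerate}[(i)]
\item\label{Ida} There is a dominant vector $\nu=\nu^*$, nonzero on every simple factor of $K$, with $(\mu,\nu)=1$ for all $\mu\in\Lambda$.
\item\label{Jacob} On each simple factor, each $\mu\in\Lambda$ is zero or a fundamental weight, with two possible exceptions in type $D_n$: the sum of the two half-spin weights, and, when $\nu$ is proportional to $(1,\ldots,1,\pm1)$ on that factor, the sum of the vector weight and a half-spin weight.
\item\label{Karl} If the recursion is irreducible, then $c(\mu)$ is constant on $\Lambda$ for the Killing metric.
\end{enumerate}
\end{theorem}
The closest precedent is the work of Rodgers \cite{Rodgers}, who proved the conjectures of Saffari and Montgomery by showing that the Rudin-Shapiro matrix products equidistribute in $SU(2)$.
Lemma \ref{Piers} adapts his transfer operator argument.
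The products of $M(z)$ that we study are the Fourier cocycles of substitution dynamics \cite{BGM,Manibo}, and our group is a variant of the Galois group of a Mahler equation \cite{vdPS,Roques}.
Bounding a fourth moment through the spectrum of a square is an idea of Ledoux \cite{Ledoux} and of Azmoodeh, Campese, and Poly \cite{ACP}.
The main new ingredient is the arithmetic restriction in Theorem \ref{Henry}\eqref{Jacob}.

Section \ref{Lucy} proves Theorem \ref{Grace}, and Section \ref{Martin} proves Theorem \ref{Henry}.
Section \ref{Nora} deduces Theorems \ref{Edith} and \ref{Felix}, and Section \ref{Oscar} poses some questions.

\section{Proof of Theorem \ref{Grace}}\label{Lucy}

We put $e(\xi)=\exp(2\pi i\xi)$ and $z=e(\xi)$, and $\int$ denotes the mean over the circle.
For matrices, $*$ is the conjugate transpose with $z$ replaced by $1/z$, and $\norm{\cdot}$ is the Hilbert-Schmidt norm.
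To a square matrix $A(z)$ we attach its products and two operators, acting on rows $\psi$ and on square matrices $X$:
\begin{gather*}
A_n(z)=A(z^{q^{n-1}})\cdots A(z^q)A(z), \qquad T\psi(z)=\psi(z^q)A(z),\\
LX(w)=\frac{1}{q}\sum_{z^q=w} A(z)X(z)A(z)^*.
\end{gather*}
Fix blocks $f$ as in Theorem \ref{Grace}, and write $N=\len f$.
We say that they are {\it modelled on $A$} if for each $\varepsilon>0$ there are a positive integer $m$, a continuous row $\alpha$, and a continuous column $\beta$ such that, for all large $N$, the function $|f|/\sqrt{N}$ is within $\varepsilon$ in $L^2$ of the modulus of
\begin{equation}\label{Paula}
u_n(z)=\alpha(z^{m q^n}) A_n(z^m) \beta(z)
\end{equation}
for some $n=n(f)$ tending to infinity.

Our first goal is a model that preserves a Hermitian form.
\begin{lemma}\label{Quincy}
After passing to a subsequence, replacing $q$ by a power, and replacing the $D_j$ by other rational matrices that generate a finite semigroup, we may assume the following.
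\begin{enumerate}[(i)]
\item The blocks are modelled on $q^{-1/2}M$.
\item $\liminf q^{-n/2}\norm{M_n}_4<\infty$.
\item There is a rational positive definite $H_0$ with $H_0=q^{-1}\sum_j D_jH_0D_j^*$.
\end{enumerate}
These changes preserve irreducibility.
\end{lemma}
\begin{proof}
Every entry of $F_{n'}$ with $n'\geq n$ is a concatenation of pieces $xF_n$, where the row $x$ lies in a fixed finite set.
The subsets of a finite semigroup form a finite semigroup.
So after grouping steps, which replaces $q$ by a power, the set $\mathcal{D}$ of matrices $D_j$ satisfies $\mathcal{D}\mathcal{D}=\mathcal{D}$.

Let $\ell q^n\leq N<\ell q^{n+1}$.
For fixed $c$, the block $f$ consists of at most $q^{c+1}$ whole pieces $xF_{n-c}$, and two ends whose $L^2$ norms are at most $q^{-c/2}\sqrt{N}$.
On a diagonal subsequence, $N/q^n$ converges and, for each $c$, the list of rows $x$ is eventually constant.
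We keep infinitely many $c$ for which the set of these rows is the same.
Let $X$ be the span of the rows $xD_j$, and $Y$ the span of the columns $D_jy$ with $y$ a coefficient of $F_0$.
Both are invariant under $\mathcal{D}$.
Replace the $D_j$ by their actions on $X/(X\cap Y^\perp)$.
Then the whole pieces give a model \eqref{Paula} with $m=\ell q$, which proves (i).

Restricting a sequence to an interval is uniformly bounded on $L^4$ by the theorem of M.~Riesz, and restricting it to a residue class is a contraction.
These operations extract from $f$ each polynomial $xD_jM_{n-c-2}D_{j'}y$, which proves (ii).

Let $H_0$ be the Ces\`aro limit of $q^{-n}\int M_nM_n^*$.
This is a bounded orbit of the rational linear map $H\mapsto q^{-1}\sum D_jHD_j^*$, so $H_0$ exists, is rational and positive semidefinite, and is fixed by the map.
Its kernel $\mathcal{N}$, a space of rows, is therefore invariant.
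Let $P$ be a projection onto $\mathcal{N}$, and write
\[
M_n(z)=M_{n-k}(z^{q^k})(I-P)M_k(z)+M_{n-k}(z^{q^k})PM_k(z).
\]
The last term has $L^2$ norm $O(q^{(n-k)/2}\norm{PM_k}_2)$, and $\liminf q^{-k/2}\norm{PM_k}_2=0$.
The factor $M_{n-k}(I-P)$ depends only on the action on the quotient by $\mathcal{N}$.
So we may pass to this quotient, which retains (i) and (ii) and gives (iii).

The resulting space is nonzero by (i).
For an irreducible recursion this forces $X$ and $Y$ to be the whole space and $\mathcal{N}$ to be zero.
\end{proof}

\begin{lemma}\label{Rose}
Let $A$ be a matrix of Laurent polynomials with $\int\log|\det A|=0$.
If $H$ is continuous and positive definite on the circle and $LH=H$, then $A(z)H(z)A(z)^*=H(z^q)$.
\end{lemma}
\begin{proof}
By concavity, $\log\det H(w)\geq q^{-1}\sum_{z^q=w}\log\det (AHA^*)(z)$.
The two sides have the same mean, so they agree almost everywhere.
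Strict concavity gives the result.
\end{proof}

For the next two results let $T$ and $L$ belong to $q^{-1/2}M$.
Since $LH_0=H_0$, the operator $T$ preserves $\int\psi H_0\psi^*$, and so it is injective on $\C(z)^r$.
Call a subspace $\cU$ of $\C(z)^r$ {\it stable} if $T\cU\subseteq\cU$.
Let the rows of $B$ be a basis of the module $\cU\cap\C[z^{\pm1}]^r$.
This module is a direct summand, so $B$ has a right inverse $B'$ over $\C[z^{\pm1}]$.
There is a matrix $C$ over $\C[z^{\pm1}]$ with
\begin{equation}\label{Simon}
B(z^q)M(z)=C(z)B(z), \qquad C_n(z)=B(z^{q^n})M_n(z)B'(z).
\end{equation}
The matrix $H=BH_0B^*$ is positive definite on the circle, and it is fixed by the operator $L$ belonging to $U=q^{-1/2}C$.
\begin{lemma}\label{Tess}
If $\cU$ is a minimal nonzero stable subspace, then $\int\log|\det U|=0$.
\end{lemma}
\begin{proof}
The span of $T\cU$ is stable and nonzero, so $\det U\not=0$.
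Put $R_n=U_n^*U_n$ and $g_n=\tr(R_nH)$.
The conditional mean of $g_{n+1}(z)$ given $z^q$ is $g_n(z^q)$.
Hence $\int g_n=\int \tr H$ and
\[
\norm{g_{n+1}}_2^2=\norm{g_n}_2^2+\norm{g_{n+1}(z)-g_n(z^q)}_2^2.
\]
By \eqref{Simon} and Lemma \ref{Quincy}(ii), the increasing sequence $\norm{g_n}_2$ is bounded.
So the last term tends to zero, and $R_n$ is bounded in $L^2$.
Let $R$ be a weak limit point of the Ces\`aro means of $R_n$.
Then $R=U^*R(z^q)U$.
Also $\tr(RH)$ is invariant under $z\mapsto z^q$, so it is a positive constant.

On square matrices over $\C(z)$ define $\phi X=U^{-1}X(z^q)(U^*)^{-1}$.
This difference module is the tensor product of two simple ones.
It is therefore semisimple, because difference modules form a neutral Tannakian category \cite[\S1.4]{vdPS}, and tensor products of semisimple representations are semisimple in characteristic zero by Chevalley's theorem.
(To make $z\mapsto z^q$ bijective one adjoins all $z^{1/q^k}$.
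This creates no new submodules, since a submodule is spanned by its image under any power of $\phi$.)

We have $\tr(R\,\phi X)(z)=\tr(RX)(z^q)$.
So the matrices $X$ for which $\tr(RX)$ is a rational function form a submodule, which $X\mapsto\tr(RX)$ maps onto the trivial module $\C(z)$.
This map splits, giving $X\not=0$ with $UXU^*=X(z^q)$.
The left kernel of $X$ gives a stable subspace of $\cU$, so $X$ is invertible.
Now take $\int\log|\det|$ of both sides.
\end{proof}

\begin{proposition}\label{Ulric}
The blocks are modelled on a matrix $U=q^{-1/2}C$, where $C$ is invertible over $\Q[z^{\pm1}]$, the coefficients of all the $C_n$ lie in a finite set, and $UHU^*=H(z^q)$ for some $H$ that is positive definite on the circle.
If the recursion is irreducible, then $C$ has no proper nonzero stable subspace over $\Q(z)$.
\end{proposition}
\begin{proof}
Let $\cU$ be the sum of all minimal nonzero stable subspaces.
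It is preserved by all automorphisms of $\C$, so it is defined over $\Q(z)$.
If the recursion is irreducible, replace $\cU$ by a smallest nonzero stable subspace of it that is defined over $\Q(z)$.
We take $B$ and $B'$ over $\Q[z^{\pm1}]$.
Then \eqref{Simon} gives the claim about coefficients.

The space $\cU$ is a direct sum of minimal stable subspaces, and a change of basis over $\C(z)$ does not alter $\int\log|\det U|$.
So Lemmas \ref{Tess} and \ref{Rose} give $UHU^*=H(z^q)$.
Thus the nonzero roots of $\det H$ are closed under taking $q$th powers, and must be roots of unity.
As $H$ is positive definite on the circle, there are none.
Hence $\det H$ and $\det C$ are units.

Let $X=H_0-H_0B^*H^{-1}BH_0$, so that $xX(z)x^*$ is the squared $H_0$-distance from $x$ to the row space of $B(z)$.
We claim that $L^kX\to0$ uniformly.
Stability of $\cU$ gives $LX\leq X$.
For a monomial $z^aY$ and large $k$, the nonconstant part of $L^k(z^aY)$ is a sum of at most $|a|$ terms of size $O(q^{-k})$.
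Since the powers of $L$ are uniformly bounded, $L^kX-\int L^kX\to0$ uniformly.
Thus $L^kX$ decreases to a constant matrix $X_\infty=LX_\infty\geq 0$ that annihilates the rows of every $B(z)$.

In the irreducible case, the rows of the coefficients of $B$ span a rational subspace that is invariant under each $D_j$ by \eqref{Simon}, so $X_\infty=0$.
In the general case, suppose $X_\infty\not=0$, and take the least $t$ with $tH_0-X_\infty\geq0$.
The kernel of this matrix is nonzero and invariant under each $D_j$, and $X_\infty$ is positive definite on it.
Its span over $\C(z)$ contains a minimal stable subspace, which lies in $\cU$.
This contradiction proves the claim.

So for a continuous row $\alpha$ and large $k$, the row $T^k\alpha$ is close in $L^2$ to $\alpha'B$ for a continuous $\alpha'$.
Since $T$ is an isometry, $T^n\alpha$ is equally close to $\alpha'(z^{q^{n-k}})U_{n-k}(z)B(z)$ for all $n\geq k$.
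This turns each model on $q^{-1/2}M$ into a model on $U$.
\end{proof}

Next we attach a group to $U$.
Let $\cR$ be the union of the rings $\Qb[z^{\pm1/m}]$, and evaluate its elements at real $\xi$ by $z^s=e(s\xi)$.
\begin{definition}
A {\it cocycle} is an invertible matrix $A$ over $\cR$ such that, for every automorphism $\gamma$ of $\Qb$, the products $A^\gamma_n$ and their inverses are bounded uniformly in $n$ and $\xi$.
We allow any power of $q$ as the base, and identify $A$ in base $q$ with $A_k$ in base $q^k$.
A {\it morphism} from $A'$ to $A$ is a matrix $P$ over $\cR$ with $A_k(z)P(z)=P(z^{q^k})A'_k(z)$ for some $k\geq1$.
\end{definition}
The matrix $U$ is a cocycle, since its conjugates are $\pm U$.
Cocycles are closed under sums, tensor products, duals, and images of idempotent morphisms, these images being free modules.
The cocycles of rank one are $\delta z^s$, where all conjugates of $\delta$ have modulus $1$.
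Whenever finitely many cocycles and morphisms are involved, we may replace $q$ and $z$ by powers so that $k=1$ and all exponents are integers.

\begin{lemma}\label{Vera}
Every cocycle is isomorphic to one that is unitary for all real $\xi$.
The summands of tensor constructions on $U$ form a category equivalent to the representations of a connected reductive group $G$ over $\Qb$.
\end{lemma}
\begin{proof}
For a cocycle $A$, the matrices $L^nI$ have bounded degree and lie between two positive multiples of $I$.
Their Ces\`aro limit $H$ has algebraic coefficients and satisfies $AHA^*=H(z^q)$ by Lemma \ref{Rose}.
In particular, $\det H$ is constant.
By the matrix Fej\'er-Riesz theorem, $H=PP^*$ for a polynomial matrix $P$.
This is a system of real algebraic equations, so $P$ can be taken over $\Qb$.
Then $\det P$ is a unit, and $P(z^q)^{-1}AP$ is unitary.

If $P$ is a morphism of unitary cocycles, then so is $P^*$, and $\tr(PP^*)$ is constant.
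Thus evaluation at any $\xi$ is injective on morphisms, and endomorphism algebras are finite-dimensional and semisimple.
So the category is semisimple, and evaluation at $\xi=0$ is a fibre functor.
Tannaka duality \cite[Theorem 2.11]{DM} gives a reductive group $G$.

The functions on the component group of $G$ correspond to a finite \'etale $\cR$-algebra.
Every connected finite \'etale cover of the multiplicative group is given by a root of $z$, so this algebra is a product of copies of $\cR$.
The cocycle permutes its primitive idempotents, and a power fixes them.
So the object is trivial, and $G$ is connected.
\end{proof}

\begin{lemma}\label{Piers}
Let $A$ be a unitary cocycle with integer exponents.
\begin{enumerate}[(i)]
\item If a continuous row $\Phi$ is pointwise orthogonal to every summand of $A$ of rank one, then $T^n\Phi\to0$ weakly in $L^2$.
\item If $A$ is simple, then $L^nZ\to(\int\tr Z/\dim A)I$, uniformly for $Z$ in any bounded set of Laurent polynomial matrices of bounded degree.
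\end{enumerate}
\end{lemma}
\begin{proof}
The operator $T$ is an isometry, and $T^*$ divides degrees by $q$, up to an additive constant.
So $T^*$ is a contraction of the finite-dimensional space of rows of any sufficiently large bounded degree.
Its orbits there approach the span of its eigenvectors with eigenvalues of modulus $1$.
These are eigenvectors of $T$.
They can be chosen over $\Qb$, and each then spans a summand of rank one.
So $\langle T^n\Phi,\psi\rangle=\langle\Phi,T^{*n}\psi\rangle\to0$ for Laurent polynomial $\psi$, proving (i).

For (ii), apply the same reasoning to $Y\mapsto A^*Y(z^q)A$, whose adjoint is $L$.
An eigenvector $Y$ with eigenvalue $\lambda$ is an isomorphism between $\lambda A$ and $A$.
Determinants show that $\lambda$ is a root of unity, so $Y$ is an endomorphism of $A$, and hence a scalar.
Finally, $L$ preserves $\int\tr Z$.
\end{proof}

From now on, $K$ is the compact form of the derived group of $G$, and $\Lambda$ is the set of highest weights of $K$ on the simple summands of $U$.
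\begin{proof}[Proof of Theorem \ref{Grace}]
Take $U$ unitary, absorbing the change of basis into $\alpha$ and $\beta$.
Evaluation at $\xi$ is a fibre functor over $\C$, and all such functors are isomorphic.
Its automorphism group is thus conjugate to $G(\C)$, and it is closed under adjoints.
The unitary elements of its derived group form a conjugate $K_\xi$ of $K$.

Fix a model $u_n$ and integers $a,b\geq0$.
Let $A=U^{\otimes a}\otimes\overline{U}^{\otimes b}$, and let $E$ be the morphism that projects $A$ onto the invariants of $K$.
Its value at $\xi$ is the orthogonal projection $\int_{K_\xi}g^{\otimes a}\otimes\overline{g}^{\otimes b}\,dg$, and its image contains every summand of rank one.
Substituting a power of $z$ changes neither the category nor any distribution, so we may assume that $m=1$ in \eqref{Paula} and that $E$ has integer exponents.
Then $u_n^a\overline{u_n}^b=\Phi(z^{q^n})A_n(z)\Psi(z)$ for continuous $\Phi$ and $\Psi$.
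By Lemma \ref{Piers}(i), replacing $\Phi$ by $\Phi E$ changes the mean by $o(1)$.
So the moments of $u_n$ agree, up to $o(1)$, with those of
\[
\alpha(z^{q^n})\,g\,U_n(z)\beta(z), \qquad g \text{ Haar random in } K_{q^n\xi}.
\]
For each $z$, this is a member of $\cF(K,\Lambda)$ evaluated at a random point.
Everything is uniformly bounded, so each limit law of $|u_n|$ is a mixture of the required kind.

It remains to see that such mixtures form a weakly closed set.
All norms on $\cF(K,\Lambda)$ are equivalent, so by the Paley-Zygmund inequality, $|F|\geq\norm{F}_2/2$ with probability bounded below.
Thus tight mixtures have tight mixing measures, which proves closure.
\end{proof}

\section{Proof of Theorem \ref{Henry}}\label{Martin}

The idea is to factor a summand of $U$ according to a decomposition of its highest weight, and to count the monomials in the factors.
In this section, weights are those of the simply connected cover of $K$.
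A {\it twist} of a cocycle is its product with a cocycle of rank one.
\begin{lemma}\label{Walter}
For each dominant weight $\mu$ there is a simple cocycle $A^\mu$ of rank $\dim V(\mu)$ such that, up to twists and isomorphisms, the following hold.
The simple summands of $U$ are the $A^\mu$ with $\mu\in\Lambda$, the dual of $A^\mu$ is $A^{\mu^*}$, and each summand $V(\lambda)$ of $V(\mu)\otimes V(\mu')$ gives a summand $A^\lambda$ of $A^\mu\otimes A^{\mu'}$.
\end{lemma}
\begin{proof}
The group $G$ acts on the algebra $\End V(\mu)$ through its adjoint group.
The corresponding object is an algebra over some $\Qb[z^{\pm1/m}]$, all of whose fibres are matrix algebras.
This ring is a principal ideal domain, and its Brauer group is trivial by Tsen's theorem.
So the algebra is a matrix algebra, and its automorphisms are inner.
The cocycle on it is therefore conjugation by an invertible matrix $A^\mu$.
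Scale $A^\mu$ so that its determinant is a power of $z$.
Then it is a cocycle, and it is simple because the invariants in $\End V(\mu)$ are scalars.

For the same reason, two cocycles with isomorphic algebra objects of endomorphisms are isomorphic up to a twist.
Each assertion follows from this.
For the last, cut $\End V(\mu)\otimes\End V(\mu')$ by an invariant idempotent with image $V(\lambda)$.
\end{proof}

For a cocycle $A$, let $a_n(u)$ be the squared norm of the coefficient of $z^u$ in $A_n$, and let $S_n=\{u: a_n(u)\not=0\}$.
Then $\sum_u a_n(u)\asymp1$, and $|u|\ll q^n$ on $S_n$.
Implied constants may depend on the cocycles, but not on $n$.
Take a number field of degree $d$ containing the coefficients.
Normalize its nonarchimedean absolute values so that the product formula reads $\prod_{\mathfrak p}|x|_{\mathfrak p}\prod_\gamma|\gamma x|^{1/d}=1$, where $\gamma$ runs over the embeddings in $\C$.
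Let $\norm{A_n}_{\mathfrak p}$ be the largest absolute value of a coefficient of an entry, and put
\[
\Ht_n(A)=\prod_{\mathfrak p}\norm{A_n}_{\mathfrak p}^2.
\]
Write $a_n^\gamma$ for the function $a_n$ belonging to $A^\gamma$.
The product formula, and then H\"older's inequality, give
\begin{equation}\label{Xenia}
\prod_\gamma a_n^\gamma(u)^{1/d}\geq\frac{1}{\Ht_n(A)} \quad (u\in S_n), \qquad\qquad |S_n|\ll\Ht_n(A).
\end{equation}
The height $\Ht_n$ is submultiplicative in $n$ and is unchanged by twists and Galois conjugation.
It grows by at most a bounded factor on passing to a summand or an isomorphic cocycle.
Thus we can define
\[
\eta(\mu)=\lim_{n\to\infty}\frac{\log\Ht_n(A^\mu)}{n\log q}, \qquad\text{and then}\qquad \Ht_n(A^\mu)\geq q^{n\eta(\mu)}.
\]
\begin{lemma}\label{Yvonne}
We have $\Ht_n(A^{\mu+\mu'})\asymp\Ht_n(A^\mu)\Ht_n(A^{\mu'})$, and $\eta(\mu)=(\mu,\nu)$ for a dominant vector $\nu=\nu^*$.
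If $\mu\in\Lambda$, then $A^\mu_n$ has $\gg q^n$ monomials, $\Ht_n(A^\mu)\asymp q^n$, and $\eta(\mu)=1$.
\end{lemma}
\begin{proof}
The upper bound in the first claim follows from Lemma \ref{Walter}.
At all but finitely many $\mathfrak p$, the three cocycles and their inverses are integral, so all the norms are $1$.
At each remaining $\mathfrak p$, extend the Gauss norm to an algebraic closure $\Omega$ of $\Qb(z)$.

Over $\Omega$, the summand $A^{\mu+\mu'}$ becomes $V(\mu+\mu')\subseteq V(\mu)\otimes V(\mu')$.
It contains $x\otimes x'$ for every $(x,x')$ in the orbit of a pair of highest weight vectors.
This orbit is irreducible, and its projections span $V(\mu)$ and $V(\mu')$.
If their dimensions are $s$ and $s'$, choose $s+s'-1$ points of the orbit such that any $s$ of the $x$ form a basis, as do any $s'$ of the $x'$.
For any matrices $Y$ and $Y'$, one of these points has both $\norm{Yx}_{\mathfrak p}\gg\norm{Y}_{\mathfrak p}$ and $\norm{Y'x'}_{\mathfrak p}\gg\norm{Y'}_{\mathfrak p}$.
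Taking $Y=A^\mu_n$ and $Y'=A^{\mu'}_n$ gives the lower bound.

So $\eta$ is additive, which defines $\nu$.
If $\omega$ is the fundamental weight belonging to a simple root $\alpha$, then $V(2\omega-\alpha)$ occurs in $V(\omega)\otimes V(\omega)$, and so $(\alpha,\nu)\geq0$.
The dual of a unitary cocycle is obtained by conjugating coefficients and inverting $z$, so $\nu=\nu^*$.

For a summand $A$ of $U$, the coefficients of $q^{n/2}A_n$ lie in a finite set, by Proposition \ref{Ulric}.
So $\Ht_n(A)\ll q^n$ and $a_n(u)\ll q^{-n}$.
The latter gives $|S_n|\gg q^n$, and \eqref{Xenia} completes the proof.
\end{proof}

We now study the digits of the exponents in $S_n$.
Let $A$ be simple and unitary, with integer exponents, and regard it as a function of $\xi$.
Then $p_n=a_n/\dim A$ is a probability distribution on $\Z$, with
\[
\widehat{p}_n(t)=\sum_u p_n(u)e(ut)=\frac{1}{\dim A}\int\tr\big(A_n(\xi+t)A_n(\xi)^*\big).
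\]
\begin{lemma}\label{Zachary}
If $u$ has law $p_n$, then $u/q^n \bmod 1$ converges in distribution to a measure $\pi$ on $\R/\Z$.
This measure and its coefficients $\varphi(j)=\int e(jx)\,d\pi(x)$ have the following properties.
\begin{enumerate}[(i)]
\item For fixed $j,j'\in\Z$, and $k\leq k'\leq n$, we have $\widehat{p}_n(j/q^k+j'/q^{k'})\to\varphi(j)\varphi(j')$ as $k$ and $k'-k$ tend to infinity.
\item There is a constant $c$ such that $p_n(u)$ is at most the $\pi$-measure of the closed arc with centre $u/q^n$ and radius $c/q^n$.
\item If $\dim A>1$, then $|S_n|$ is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t\in q^{-k}\Z$ and $k\leq n$, unitarity gives $\widehat{p}_n(t)=\widehat{p}_k(t)$.
The matrices $Z_k(\xi)=A_k(\xi+j/q^k)A_k(\xi)^*$ satisfy
\begin{equation}\label{Agnes}
Z_{k+1}(\xi)=Z_k(q\xi)+O(q^{-k}).
\end{equation}
So $\widehat{p}_k(j/q^k)$ converges, and $\pi$ exists.
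Also $\varphi(qj)=\varphi(j)$, so $\pi$ is invariant under multiplication by $q$.

For (i), take $n=k'$ and $l=\lfloor(k+k')/2\rfloor$, and factor $A_{k'}$ after $k$ and after $l$ steps.
By Bernstein's inequality, the shift $j'/q^{k'}$ changes $A_l$ by $O(q^{l-k'})$.
Up to this error, the mean trace in question is $\int\tr(Y\,L^{l-k}Z)$, where
\[
Y(x)=A_{k'-l}(x)^*A_{k'-l}(x+j'/q^{k'-l})
\]
and $Z(x)$ is the average of $Z_k(\xi)$ over the solutions of $q^k\xi\equiv x \pmod 1$.
Now $Y$ is unitary, and $Z$ has bounded norm and bounded degree.
So Lemma \ref{Piers}(ii) gives (i).

For (ii), use $A_n(z^{q^k})=A_{n+k}(z)A_k(z)^*$.
The coefficient of $z^{uq^k}$ on the right involves only those terms of $A_{n+k}$ whose exponents are within $cq^k$ of $uq^k$.
As $A_k$ is unitary, $p_n(u)$ is at most their total mass under $p_{n+k}$.
Let $k\to\infty$.

For (iii), suppose that $|S_n|$ is bounded.
The support of $\pi$ is within $O(q^{-n})$ of $S_n/q^n$ for every $n$, so it is finite, and hence consists of periodic points.
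Thus $\varphi(q^l-1)=1$ for infinitely many $l$, and (i) gives $|\varphi(1)|=1$.
For $j=1$ this means that $Z_k\to\varphi(1)I$ in $L^2$, with error $O(q^{-k})$ by \eqref{Agnes}.
Take a nonzero constant matrix $y$ of trace zero, and put $Y_k=A_kyA_k^*$.
Then $\norm{Y_k(\xi+q^{-k})-Y_k(\xi)}_2=O(q^{-k})$.
By Parseval's identity, half of $\norm{Y_k}_2^2=\norm{y}^2$ comes from exponents $aq^k+b$ with $a$ and $b$ bounded.
But each such coefficient is a coefficient of $L^k(z^{-b}y)$, which tends to zero by Lemma \ref{Piers}(ii).
\end{proof}

If the exponents of two cocycles add up to a distribution that is spread out, then their differences are spread out as well.
\begin{lemma}\label{Bruno}
Let $A$ and $A'$ be simple cocycles with integer exponents, and suppose that $\sum_m\min\{(a_n*a'_n)(m),q^{-n}\}\gg1$.
Then for either sign, and uniformly in $m$,
\[
\sum_{u'\pm u=m}a_n(u)a'_n(u')\ll q^{-n}.
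\]
\end{lemma}
\begin{proof}
An isomorphism replaces $a_n(u)$ by something $\ll\sum a_n(u+a+bq^n)$, summed over bounded $a$ and $b$.
So it preserves the hypothesis and the conclusion, and we may take both cocycles unitary.

Fix $j\not=0$, and let $b_n(m)=n^{-1}\sum_{k=1}^ne(jm/q^k)$.
If $m$ has law $p_n*p'_n$, then Lemma \ref{Zachary}(i) shows that the mean of $b_n$ tends to $\varphi(j)\varphi'(j)$ and its variance tends to zero.
If instead $m$ is uniform on an interval whose length is a multiple of $q^n$, then $b_n\to0$ in mean square by orthogonality.
Were $\varphi(j)\varphi'(j)$ nonzero, all but $o(1)$ of the mass of $p_n*p'_n$ would lie on $o(q^n)$ integers, contrary to the hypothesis.

So $\varphi(j)\varphi'(j)=0$, and hence $\varphi(-j)\varphi'(j)=0$, for every $j\not=0$.
Thus, if $x$ and $x'$ are independent with laws $\pi$ and $\pi'$, both $x'+x$ and $x'-x$ are uniform on $\R/\Z$.
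The arcs in Lemma \ref{Zachary}(ii) have bounded overlap.
So the sum to be estimated is bounded by a constant times the probability that $x'\pm x$ lies within $2c/q^n$ of $m/q^n$.
\end{proof}

\begin{proposition}\label{Celia}
Suppose that $\mu\in\Lambda$ and $\mu=\omega+\mu'$, with $\omega$ fundamental and $\mu'$ dominant.
Then $\eta(\omega)>0$.
Moreover, $\eta(\lambda)\geq1$ whenever $V(\lambda)$ occurs in $V(\omega)\otimes V(\mu')$ or in $V(\omega^*)\otimes V(\mu')$.
\end{proposition}
\begin{proof}
Take $A=A^\omega$ and $A'=A^{\mu'}$ unitary.
By Lemma \ref{Yvonne},
\[
\Ht_n(A)\Ht_n(A')\ll q^n \qquad\text{and}\qquad |S_n+S'_n|\gg q^n.
\]
If $\eta(\omega)=0$, then $\Ht_n(A')\geq q^n$, so $|S_n|\ll\Ht_n(A)\ll1$.
This contradicts Lemma \ref{Zachary}(iii).

Let $w^\gamma=q^n\,a_n^\gamma*a_n'^\gamma$.
By \eqref{Xenia}, $\prod_\gamma w^\gamma(m)\gg1$ on $S_n+S'_n$, while $\sum_mw^\gamma(m)\ll q^n$ for each $\gamma$.
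So on half of $S_n+S'_n$ every $w^\gamma$ is bounded above, and hence every $w^\gamma$ is bounded below.
Thus Lemma \ref{Bruno} applies to each conjugate of the pair $(A,A')$.
By \eqref{Xenia} and H\"older's inequality, the number of $(u,u')\in S_n\times S'_n$ with $u'\pm u=m$ is
\[
\ll q^n\prod_\gamma\Big(\sum_{u'\pm u=m}a_n^\gamma(u)a_n'^\gamma(u')\Big)^{1/d}\ll1.
\]
Now the Cauchy-Schwarz inequality and Lemma \ref{Bruno} show that every coefficient of $A_n\otimes A'_n$ and of $\overline{A_n}\otimes A'_n$ is $O(q^{-n/2})$.
The same holds for each summand $A^\lambda$.
So $A^\lambda_n$ has $\gg q^n$ monomials, and $\eta(\lambda)\geq1$ by \eqref{Xenia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Henry}]
Every simple factor of $K$ acts nontrivially on $U$.
So part \eqref{Ida} follows from Lemma \ref{Yvonne} and Proposition \ref{Celia}.

For part \eqref{Jacob}, write $\mu=\omega+\mu'$ as above, and suppose that $\mu'$ involves a fundamental weight $\omega'$ of the same simple factor as $\omega$.
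Let $\varpi$ be $\omega$ or $\omega^*$.
By the theorem of Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV}, the product $V(\varpi^*)\otimes V(\mu')$ contains the irreducible representation with extreme weight $\mu'-\varpi$.
So Proposition \ref{Celia} gives a Weyl conjugate $\nu'$ of $\nu$ with
\[
(\mu',\nu')-(\varpi,\nu')\geq\eta(\mu')+\eta(\omega).
\]
Since $\nu=\nu^*$, this says that $\nu'$ maximizes $(\omega',\cdot)$ and minimizes $(\varpi,\cdot)$ on the Weyl orbit.
Reflections then show that $\nu'$ is orthogonal to every positive root whose support contains the nodes of both $\omega'$ and $\varpi$.

We now work within this simple factor.
The sum $\beta$ of the simple roots on the path between the two nodes is such a root.
One can climb from $\beta$ to the highest root $\theta$ by adding one simple root at a time.
So $\nu'$ is orthogonal to $\beta$ and to every simple root occurring in $\theta-\beta$.
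As $\nu'\not=0$, at least two nodes of the path have coefficient $1$ in $\theta$.
Hence $\omega'$ differs from both $\omega$ and $\omega^*$, and the type is $A$, $D$, or $E_6$.

In type $E_6$, the two nodes with coefficient $1$ are end nodes and are dual to each other, so this case is impossible.
In type $A_{s-1}$, let $\omega$ and $\omega'$ have nodes $k$ and $k'$.
For $\varpi=\omega$, the vector $\nu'$ has $s-|k-k'|$ equal coordinates, and their common value is its largest or smallest.
Since $\nu=\nu^*\not=0$, this forces $|k-k'|\geq s/2$.
For $\varpi=\omega^*$ we likewise get $|s-k-k'|\geq s/2$.
But the sum of these two quantities is $\max\{|s-2k|,|s-2k'|\}<s$.
In type $D_n$, both $\omega$ and $\omega'$ belong to end nodes, and $\nu$ is conjugate to a multiple of $\omega-\omega'$.
So $\nu$ is proportional to $(1,0,\ldots,0)$ for the two half-spin weights, and to $(1,\ldots,1,\pm1)$ for the other pairs.
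In particular, the three end nodes cannot all occur in $\mu$.
This proves \eqref{Jacob}.

For part \eqref{Karl}, return to the basis in which $U=q^{-1/2}C$.
Let $P$ be the endomorphism of $U$ that acts on each simple summand by the rational number $c(\mu)$.
It is determined by the tensor category, so it is fixed by every semilinear tensor automorphism that fixes $U$.
We use three such automorphisms of the morphisms between tensor constructions on $U$.
The first is Galois conjugation.
The second is $z^s\mapsto e(s)z^s$.
It preserves morphisms because their defining equation forces their exponents to have denominators prime to $q$, and we may enlarge $k$ until $q^k\equiv1$ modulo these.
The third sends a morphism $Q$ from $A'$ to $A$ to $A^{-1}Q(z^q)A'$.
It follows that $P$ is a matrix over $\Q[z^{\pm1}]$ with $P(z^q)C=CP$.
Its eigenspaces are stable and defined over $\Q(z)$, so $P$ is a scalar by Proposition \ref{Ulric}.
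\end{proof}

\section{Proofs of Theorems \ref{Edith} and \ref{Felix}}\label{Nora}

We need two inequalities for matrix coefficients and one for root systems.
Fix a bi-invariant metric on $K$, with Laplacian $\Delta\geq0$.
Norms and means now refer to Haar measure.
\begin{lemma}\label{Duncan}
Suppose that $c(\mu)=\lambda>0$ and $|\mu|^2\leq\lambda/3$ for all $\mu\in\Lambda$.
Then $\norm{F}_4^4\geq\frac{4}{3}\norm{F}_2^4$ for every $F\in\cF(K,\Lambda)$.
\end{lemma}
\begin{proof}
The largest eigenvalue of $\Delta$ on $V(\mu)\otimes V(\mu')$ is $c(\mu)+c(\mu')+2(\mu,\mu')$.
So $F^2$ and $|F|^2$ involve only eigenvalues at most $8\lambda/3$.
Normalize $\norm{F}_2=1$, and put
\[
Q=\norm{F}_4^4,\qquad I=\int|F|^2|\nabla F|^2,\qquad J=\re\int\overline{F}^2\,\nabla F\cdot\nabla F.
\]
Integration by parts gives
\begin{align*}
2I+J&=\re\langle\Delta F,|F|^2F\rangle=\lambda Q,\\
4I&=\langle\Delta F^2,F^2\rangle\leq\tfrac{8}{3}\lambda Q,\\
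2I+2J&=\langle\Delta|F|^2,|F|^2\rangle\leq\tfrac{8}{3}\lambda(Q-1).
\end{align*}
Hence $4Q\leq\frac{8}{3}(3Q-2)$, that is, $Q\geq4/3$.
\end{proof}

\begin{lemma}\label{Esther}
Suppose that $c(\mu)\geq\lambda$ and $|\mu|^2\leq\kappa$ for all $\mu\in\Lambda$, where $\kappa>0$.
Then $\norm{F}_\infty^2\geq\frac{1}{2}(1+\lambda/\kappa)\norm{F}_2^2$ for every $F\in\cF(K,\Lambda)$.
\end{lemma}
\begin{proof}
Let $h$ be the real or the imaginary part of $F$.
Along a geodesic of unit speed, $h$ is a real exponential sum with frequencies at most $\sqrt{\kappa}$.
The Bernstein-Szeg\H{o} inequality \cite[\S11.4]{Boas} says that such a sum satisfies $h'^2+\kappa h^2\leq\kappa\sup h^2$.
Thus $|\nabla h|^2+\kappa h^2\leq\kappa\norm{F}_\infty^2$ on $K$.
Add these two inequalities, integrate, and use $\int|\nabla F|^2\geq\lambda\norm{F}_2^2$.
\end{proof}

\begin{lemma}\label{Fergus}
In a simple root system, let $\nu=\nu^*$ be dominant and nonzero, and let $\mu\not=0$ be as in Theorem \ref{Henry}\eqref{Jacob}.
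Then every fundamental weight $\omega_j$ satisfies
\[
|\mu|^2(\omega_j,\nu)\leq(\mu,\nu)(\omega_j,\rho).
\]
\end{lemma}
\begin{proof}
We use the coordinates and numbering of \cite{Bourbaki}.
In type $A_{s-1}$, let $\mu=\omega_k$.
By duality we may assume $j,k\leq s/2$.
The sequence $(\omega_j,\nu)$ is concave and symmetric, so $(\omega_j,\nu)/(\omega_k,\nu)\leq\max\{1,j/k\}$.
Also $|\omega_k|^2=k(s-k)/s$ and $(\omega_j,\rho)=j(s-j)/2$.
The claim follows from $(s-k)/s\leq(s-j)/2$ if $j\geq k$, and from $s/4\leq(s-1)/2$ if $j<k$.

In types $B_n$, $C_n$, and $D_n$, put $x=|\mu|^2\nu/(\mu,\nu)$.
It is enough to show that $|x_1|+\cdots+|x_j|\leq\rho_1+\cdots+\rho_j$ for each $j$.
The right side is at least $n$, except for $j=1$ in types $B_n$ and $D_n$, when it is at least $n-1$.
\begin{itemize}
\item If $\mu=(1,\ldots,1,0,\ldots,0)$ with $k$ ones, the left side is at most $\max\{j,k\}$, and $k\leq n-1$ in types $B_n$ and $D_n$.
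This covers the sum of the two half-spin weights.
\item If $\mu$ is a spin or half-spin weight, then $|\mu|^2=n/4$ and $x_1\leq n/2$.
The full sum is at most $n/2$ in type $B_n$, and at most $n^2/(2n-4)\leq n$ in type $D_n$, where $n\geq4$.
\item In the remaining case we may take $\nu=(1,\ldots,1,\pm1)$.
Then $|\mu|^2=2+n/4$ and $(\mu,\nu)\geq n/2$, so each $|x_i|\leq3/2$.
The right side is at least $j(n-1)/2\geq3j/2$.
\end{itemize}

In the exceptional types, let $\mu=\omega_k$ and $g_{jk}=(\omega_j,\omega_k)$.
The vector $g_{jj}\omega_k-g_{jk}\omega_j$ lies in the span of the simple roots other than the $j$th and is dominant for them, so it is a nonnegative combination of them.
Hence $g_{jk}(\omega_j,\nu)\leq g_{jj}(\omega_k,\nu)$.
It therefore suffices that $\max_kg_{kk}/g_{jk}\leq(\omega_j,\rho)/g_{jj}$, and the table lists both sides in order of $j$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
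\begin{tabular}{|c|l|l|}
\hline
type & $\max_kg_{kk}/g_{jk}$ & $(\omega_j,\rho)/g_{jj}$\\ \hline\hline
$G_2$ & $2,1$ & $\frac52,\frac32$\\
$F_4$ & $2,1,\frac32,3$ & $4,\frac52,\frac72,\frac{11}2$\\
$E_6$ & $3,2,\frac32,1,\frac32,3$ & $6,\frac{11}2,\frac92,\frac72,\frac92,6$\\
$E_7$ & $3,2,\frac32,1,\frac43,2,4$ & $\frac{17}2,7,\frac{11}2,4,5,\frac{13}2,9$\\
$E_8$ & $3,2,\frac32,1,\frac54,\frac53,\frac52,5$ & $\frac{23}2,\frac{17}2,\frac{13}2,\frac92,\frac{11}2,7,\frac{19}2,\frac{29}2$\\ \hline
\end{tabular}
\end{center}
The inequality holds in every case.
\end{proof}

We can now combine these lemmas with the limit law.
\begin{proof}[Proof of Theorems \ref{Edith} and \ref{Felix}]
Pass to a subsequence that attains the lower limit in question, which we may assume is finite.
Then $\ADF(f)$ is bounded, and Theorems \ref{Grace} and \ref{Henry} apply.
The functions $|f|^2/\len f$ are uniformly integrable, so $\int\norm{F}_2^2\,d\mathfrak{m}=1$.
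If $\norm{F}_4^4\geq a\norm{F}_2^4$ on $\cF(K,\Lambda)$, then Fatou's lemma and Jensen's inequality give
\[
1+\liminf\ADF(f)\geq\int\norm{F}_4^4\,d\mathfrak{m}\geq a.
\]
Similarly, $\norm{F}_\infty^2\leq\liminf\norm{f}_\infty^2/\len f$ for $\mathfrak{m}$-almost every $F$.
So if $\norm{F}_\infty^2\geq b\norm{F}_2^2$ on $\cF(K,\Lambda)$, then $\liminf\norm{f}_\infty^2/\len f\geq b$.

Suppose that the recursion is irreducible, and use the Killing metric.
By Theorem \ref{Henry}, $c(\mu)=\lambda$ is constant and positive on $\Lambda$, and each $\mu$ is a sum of distinct fundamental weights.
So $\rho-\mu$ is dominant, $|\mu|^2\leq(\mu,\rho)$, and $|\mu|^2\leq\lambda/3$.
Lemmas \ref{Duncan} and \ref{Esther} give $a=4/3$ and $b=2$.
This proves Theorem \ref{Edith}.

For a general recursion, let $\mu_i$ be the component of $\mu$ on the $i$th simple factor.
The linear function $\eta$ does not depend on the metric, and it is positive on nonzero dominant weights.
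Scale the metric on the $i$th factor so that the largest ratio $|\mu_i|^2/\eta(\mu_i)$, over $\mu\in\Lambda$ with $\mu_i\not=0$, is $1$.
Then $|\mu|^2\leq\eta(\mu)=1$ on $\Lambda$.
Lemma \ref{Fergus}, applied to a weight attaining the maximum, gives $\eta(\omega_j)\leq(\omega_j,\rho)$ for every fundamental weight of the factor.
Hence $c(\mu)\geq2(\mu,\rho)\geq2$ on $\Lambda$, and Lemma \ref{Esther} gives $b=3/2$.

In particular, no nonzero $F$ has constant modulus, so $\norm{F}_4>\norm{F}_2$.
The unit sphere of $\cF(K,\Lambda)$ is compact, so we may take $a>1$.
This proves Theorem \ref{Felix}.
\end{proof}

\section{Reducible recursions and optimal recursions}\label{Oscar}

In the proof of Theorem \ref{Edith}, irreducibility serves only to make all of $\cF(K,\Lambda)$ a single eigenspace of a Laplacian.
In a reducible recursion, one simple factor of $K$ might act through two fundamental representations with different eigenvalues.
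We have no example of this, and we have not been able to exclude it.
\begin{question}
Do the bounds of Theorem \ref{Edith} hold for every binary automatic sequence?
\end{question}
For recursion \eqref{Alice}, Theorem \ref{Basil} traces equality to Golay pairs.
Equality in Lemma \ref{Duncan} occurs for an entry of a random matrix in $SU(2)$, which is the group behind those pairs.
\begin{question}
Which irreducible finite-state recursions have binary blocks with limiting demerit factor $1/3$?
Can all of them be built from complementary pairs?
\end{question}
Finally, our results concern a fixed recursion, whereas the sequences of Theorem \ref{Clara} can be generated by automata that grow with the length.
\begin{question}
How fast must the number of states grow with $N$ if a block of length $N$ is to have merit factor tending to infinity?
\end{question}

\end{document}
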